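\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{cl}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{assumptions}[Thm]{Assumptions}
\newtheorem{notation}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Xs}{X_{\mathrm{sing}}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\smallskip}

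\title[Lengths of extremal rays]{Lengths of extremal rays for Fano varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujino and Ishitsuka conjectured that the lengths of $\QQ$-factorial log canonical Fano varieties of Picard number one and fixed dimension satisfy the ascending chain condition. We prove this in every dimension for varieties with isolated singularities, allowing a boundary with coefficients in a DCC set. In particular, the logarithmic form of the conjecture holds for surfaces.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\CC$. Let $X$ be a $\QQ$-factorial log canonical Fano variety of dimension $n$ and Picard number one. Its \emph{length} $l(X)$ is the minimum of $-K_X\cdot C$ over all integral curves $C\subset X$. The projective space $\PP^n$ has length $n+1$, and no other such variety has length greater than $n$; see \cite{cmsb} for smooth $X$ and \cite{fjlr} in general.

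Below $n$, infinitely many values occur. For instance, the cone $\PP(1^n,m)$ over the $m$-th Veronese embedding of $\PP^{n-1}$ has length $1+n/m$. These numbers decrease as $m$ grows. Following a question of Shokurov, Fujino and Ishitsuka conjectured that a strictly increasing infinite sequence of lengths cannot occur \cite[Conjecture 1.3]{fi}. They also suggested a logarithmic form, which is written out in \cite{ma}. For a pair $(X,\Delta)$, let $l(X,\Delta)$ be the minimum of $-(K_X+\Delta)\cdot C$.

\begin{Conj}[\cite{fi}]\label{conj}
Fix $n\ge 2$ and a set $I\subset[0,1]$ satisfying the descending chain condition (DCC). Consider the log canonical pairs $(X,\Delta)$ such that $X$ is projective, $\QQ$-factorial, of dimension $n$ and Picard number one, $-(K_X+\Delta)$ is ample, and the coefficients of $\Delta$ lie in $I$. Then the numbers $l(X,\Delta)$ satisfy the ascending chain condition (ACC).
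\end{Conj}

For $\Delta=0$, the conjecture was proved for toric varieties in \cite{fi} and for surfaces by Mayanskiy \cite{ma}. As far as we know, it was open for surfaces with boundary and for threefolds with isolated singularities. Hacon, M\textsuperscript{c}Kernan and Xu proved the ACC for the Fano index \cite{hmx}. The length is an integer multiple of the index, but their theorem gives no bound on that integer.

Our main result is the following.

\begin{Thm}\label{main}
Conjecture~\ref{conj} holds, for every $n$ and $I$, for the pairs $(X,\Delta)$ in which $X$ has isolated singularities. In particular, it holds for $n=2$.
\end{Thm}

We do not prove the conjecture for singular loci of positive dimension; see Remark~\ref{nonisolated}. Theorem~\ref{main} comes from a description of the varieties whose length is bounded from below. No bound on the volume or on the discrepancies is assumed.

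\begin{Thm}\label{structure}
Fix $n\geq2$ and $0<\epsilon\le1$, and put $N_0=(\lfloor 2/\epsilon\rfloor!)^3$. For every $0<\eta<1$ there is a positive integer $N=N(n,\epsilon,\eta)$ with the following property. Let $X$ be a $\QQ$-factorial log canonical Fano variety of dimension $n$ and Picard number one, with isolated singularities and $l(X)\ge\epsilon$. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] For every Weil divisor $D$ on $X$, the pull-back of $ND$ to any resolution is integral. In particular, $ND\cdot C\in\ZZ$ for every curve $C\subset X$.
\item[(B)] There is a birational morphism $\pi\colon U\to X$ from a normal projective variety which contracts a prime divisor $E$ to a point and is an isomorphism elsewhere. The divisor $E$ is a section of an equidimensional morphism $f\colon U\to V$ with general fibre $F\cong\PP^1$. Its log discrepancy $a$ satisfies
\[
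0\le a\le\eta,\qquad -K_X\cdot F=1+a.
\]
Moreover, $X$ carries an ample Cartier divisor $A$ with $A\cdot F=N_0$.
\end{enumerate}
\end{Thm}

For surfaces, an alternative of this kind goes back to Alexeev \cite{al}, and it is the basis of \cite{ma}. It is obtained there by Nikulin's diagram method, which is specific to dimension two.

\begin{Cor}\label{cor}
Let $X$ range over the $\QQ$-factorial log canonical Fano $n$-folds of Picard number one with isolated singularities. Every positive accumulation point of the numbers $l(X)$ is rational and at most $1$. For each $\eta>0$, the klt varieties among them with $l(X)>1+\eta$ form a bounded family.
\end{Cor}

To explain the proof, look first at $\PP(1^n,m)$ with $m$ large. The only curves of small degree through a general point are the rulings. They all pass through the vertex, and blowing up the vertex gives a $\PP^1$-bundle. The exceptional divisor is a section with log discrepancy $n/m$. The length exceeds its limit by exactly this log discrepancy, which cannot be negative.

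Now let $X$ be as in Theorem~\ref{structure}. We form the quotient of $X$ by its free rational curves of bounded degree. Two such curves meeting at a smooth point can be glued and smoothed, so two very general fibres of the quotient meet only at singular points. Since the Picard number is one, either the quotient is a point or its fibres are curves. The first case gives (A). In the second case we restrict the family to a general complete intersection curve in $X$. Intersection numbers on the resulting ruled surface show that the family looks like the rulings of a cone. The lower bound on the length limits its degenerate members, and this bounds the Cartier index of $E$.

Section~2 shows that subvarieties of $X$ of bounded degree have bounded resolutions. Section~3 constructs the quotient and proves the main proposition (Proposition~\ref{cone}). Section~4 contains the proofs of the results above and some remarks.

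\section{Linear systems and bounded subvarieties}

\begin{assumptions}\label{assu}
In Sections 2 and 3, the numbers $n$ and $\epsilon$ and the variety $X$ are as in Theorem~\ref{structure}. We put $H=-K_X$ and use the same letter for its pull-back to any variety mapping to $X$. Degree means $H$-degree. All constants may depend on $n$ and $\epsilon$, but not on $X$.
\end{assumptions}

\subsection{Volumes of log canonical centres}
An lc centre of a pair is the centre of a divisor of log discrepancy zero, provided that the pair is log canonical at its generic point. We use the following two theorems.

\begin{Thm}[{\cite[Theorem 1.1]{fh}}]\label{subadj}
Let $\Delta\ge0$ be a $\QQ$-divisor on $X$ and let $Z^\nu$ be the normalization of an lc centre of $(X,\Delta)$. Then $(K_X+\Delta)|_{Z^\nu}\sim_\RR K_{Z^\nu}+B+M$, where $B$ is effective and $M$ is the push-forward of a nef $\RR$-divisor from a higher birational model.
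\end{Thm}

\begin{Thm}[\cite{bi23}]\label{birkar}
For each $k$ there is an integer $m$ with the following property. Let $Y$ be a projective $\frac12$-lc variety of dimension $k$, and let $P$ be a nef and big $\QQ$-divisor with $P-K_Y$ pseudo-effective. Suppose that $P=P_0+P_1$, where $P_0$ is integral and pseudo-effective and all nonzero coefficients of $P_1$ are at least $1$. Then $|mP|$ defines a birational map. In particular, $P^k\ge m^{-k}$.
\end{Thm}

This is a case of the general form of \cite[Theorem 1.1]{bi23}, which is stated after that theorem and proved in \cite[Section 4]{bi23}.

\begin{Lem}\label{volume}
For every $t_0\ge0$ there is $v>0$ with the following property. Let $0\le\Delta\sim_\QQ tH$ with $t\le t_0$. If $Z$ is $X$ or an lc centre of $(X,\Delta)$, and $k=\dim Z\ge1$, then $H^k\cdot Z\ge v$.
\end{Lem}

\begin{proof}
Curves have degree at least $\epsilon$, so let $k\ge2$, and replace $Z$ by its normalization. Since $H$ is Cartier outside finitely many points, we may represent it by an integral Weil divisor on $Z$. Adding $H$ to the nef part in Theorem~\ref{subadj}, we find an effective $\RR$-divisor $\Theta$ with $K_Z+\Theta\sim_\RR tH$. Such a $\Theta$ clearly also exists for $Z=X$.

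Take a log resolution $\widetilde Z\to Z$ with reduced exceptional divisor $\widetilde E$. By \cite{bchm}, the pairs $(\widetilde Z,0)$ and $(\widetilde Z,\frac12\widetilde E)$ have $\QQ$-factorial minimal models $Y_0$ and $(Y,\frac12E_Y)$ over $Z$. The variety $Y$ is $\frac12$-lc.

Every $K_{Y_0}$-negative extremal ray is spanned by a curve $C$ with $-K_{Y_0}\cdot C\le2k$. This curve is not contracted in $Z$, so $H\cdot C\ge\epsilon$. Hence $K_{Y_0}+(2k/\epsilon)H$ is nef. It follows that $K_{\widetilde Z}+(2k/\epsilon)H$ is pseudo-effective, and so is its push-forward $K_Y+(2k/\epsilon)H$.

Let $K_Y+\Theta_Y$ be the pull-back of $K_Z+\Theta$. As $K_Y+\frac12E_Y$ is nef over $Z$, the negativity lemma gives $\Theta_Y\ge\frac12E_Y$. Therefore
\[
\Bigl(t+\frac{2k}{\epsilon}\Bigr)H-\frac12E_Y\equiv
\Bigl(K_Y+\frac{2k}{\epsilon}H\Bigr)+\Bigl(\Theta_Y-\frac12E_Y\Bigr)
\]
is pseudo-effective. Fix an integer $b\ge4(t_0+2k/\epsilon)$ and put $P=bH$ on $Y$. The integral divisor $P_0=\lceil P\rceil-2E_Y$ is pseudo-effective. Since $P$ is integral away from $E_Y$, the nonzero coefficients of $P-P_0$ lie in $(1,2]$. Finally, $P-K_Y\equiv(b-t)H+\Theta_Y$ is pseudo-effective. Now apply Theorem~\ref{birkar}.
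\end{proof}

\subsection{Separating smooth points}
The next proof is the argument of Angehrn and Siu \cite{as}, see also \cite[Section 10.4]{la}. We include it because we have a volume bound only for lc centres.

\begin{Lem}\label{isolate}
For every $t_0\geq0$ there is $t_1$ with the following property. Let $0\le\Delta\sim_\QQ tH$ with $t\le t_0$, and let $y\in\Xr$ be a point at which $(X,\Delta)$ is klt. Then there is $0\le D\sim_\QQ t'H$ with $t'\le t_1$ such that $y$ is an isolated point of $\Nklt(X,\Delta+D)$.
\end{Lem}

\begin{proof}
Suppose that we have an effective $D$, equivalent to a bounded multiple of $H$, such that $(X,\Delta+D)$ is lc at $y$. Let $Z$ be the minimal lc centre through $y$ and suppose that $k=\dim Z>0$. We start with $D=0$ and $Z=X$, and show how to lower $k$.

By Lemma~\ref{volume}, there is a bounded integer $b$ with $(bH)^k\cdot Z>k^k$. Take $q$ large and divisible. For each smooth point $z\in Z$, some nonzero $s\in H^0(Z,qbH)$ vanishes to order greater than $kq$ at $z$. Fix a linear lifting $s\mapsto\tilde s$ to $H^0(X,qbH)$, and put $B_s=\frac1q\operatorname{div}(\tilde s)$.

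For general $z$ and such an $s$, the pair $(X,\Delta+D+B_s)$ is not lc at $z$. This is clear if $Z=X$. Otherwise, take a divisor $G$ on a log resolution with log discrepancy zero and centre $Z$. The fibre of $G$ over $z$ has codimension $k$ in $G$, and $B_s|_G$ has multiplicity greater than $k$ along it, so the assertion follows by adjunction. Failure of log canonicity is a closed condition on $(z,[s])\in(Z\cap\Xr)\times|qbH|_Z|$, by semicontinuity of the log canonical threshold. Since the second factor is proper, there is $s\ne0$ such that $(X,\Delta+D+B_s)$ is not lc at $y$.

Replace $D$ by $D+\theta B_s$, where $\theta<1$ is the log canonical threshold at $y$. The new pair has $Z$ as an lc centre, and has another lc centre through $y$ inside $\Supp B_s$. Since $Z\not\subset\Supp B_s$, its minimal lc centre through $y$ is strictly smaller than $Z$ \cite[Proposition 1.5]{ka}.

After at most $n$ steps, $\{y\}$ is an lc centre. Choose $q\ge2$ such that $qH$ is very ample, and let $B$ be a general member of $|qH|$ through $y$. For small rational $\delta>0$, the pair $(X,\Delta+(1-\delta)D+\frac1qB)$ is not klt at $y$, and it is klt in a punctured neighbourhood of $y$.
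\end{proof}

\begin{Prop}\label{separate}
There is a positive integer $m=m(n,\epsilon)$ such that $|mH|$ defines an injective morphism $\phi$ on $\Xr$.
\end{Prop}

\begin{proof}
Let $0\le\Delta\sim_\QQ tH$ with $t\le m$, and suppose that $y\in\Xr$ is an isolated point of $\Nklt(X,\Delta)$. For a log resolution $\mu\colon X'\to X$, put
\[
\mJ=\mu_*\mO_{X'}\bigl(K_{X'}+\lceil\mu^*(mH-K_X-\Delta)\rceil\bigr)\subset\mO_X(mH).
\]
On $\Xr$ this is $\mO_X(mH)$ twisted by the multiplier ideal of $\Delta$. Kawamata--Viehweg vanishing gives $H^1(X,\mJ)=0$. Let $\mJ'\supset\mJ$ agree with $\mO_X(mH)$ near $y$ and with $\mJ$ away from $y$. Then $H^0(\mJ')\to H^0(\mJ'/\mJ)$ is surjective. So some section of $mH$ is nonzero at $y$ and vanishes at all other points of $\Nklt(X,\Delta)\cap\Xr$.

Given distinct $y,y'\in\Xr$, Lemma~\ref{isolate} provides such a $\Delta$ with $t$ bounded. Thus $y$ is not a base point, and we have separated the two points if $y'\in\Nklt(X,\Delta)$. If not, apply Lemma~\ref{isolate} to $\Delta$ and $y'$. This gives a section which is nonzero at $y'$ and vanishes at $y$.
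\end{proof}

\subsection{Subvarieties of bounded degree}

\begin{Lem}\label{bounded}
For every $c>0$ there is $\lambda(c)$ with the following property. Let $Z\subset X$ be a subvariety of dimension $r\ge1$ with $H^r\cdot Z\le c$.
\begin{enumerate}
\item There are a resolution $W\to Z$ and a very ample divisor $A$ on $W$ such that $(W,A)$ lies in a bounded family and $H\cdot A^{r-1}\le\lambda(c)$. If $r\geq 2$, then also $H^2\cdot A^{r-2}\ge m^{-2}$.
\item If $Z$ is rationally connected, then any two points of $Z$ lie on a rational curve in $Z$ of degree at most $\lambda(c)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $Z'$ be the closure of $\phi(Z\cap\Xr)$. Its degree is at most $m^rc$. By Noetherian induction on Chow varieties, $Z'$ has a polarized resolution $(W,A)$ in a bounded family. The closure of the graph of $\phi|_Z$ is finite and birational over $Z'$, because every curve in $X$ meets $\Xr$ in infinitely many points. Hence $W\to Z'$ factors through this closure, and we get a morphism $W\to Z$.

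Let $M$ be the pull-back of the hyperplane class of $Z'$. It is nef and big, and $mH-M$ is pseudo-effective. By Siu's inequality \cite[Theorem 2.2.15]{la}, $bM-A$ is big for some bounded $b$. Intersection numbers of nef classes are monotone in the pseudo-effective order, so
\[
H\cdot A^{r-1}\le(bm)^{r-1}c,\qquad m^2H^2\cdot A^{r-2}\ge M^2\cdot A^{r-2}\ge1 .
\]
This proves (1).

If $W$ is rationally connected, any two of its points lie on a very free rational curve \cite[IV.3.9]{ko}. In a smooth projective family, the pairs of points joined by a very free curve of given $A$-degree form an open set. By quasi-compactness, the $A$-degree can be bounded uniformly. By (1) and Siu's inequality, $b'A-H$ is big for some bounded $b'$. A big divisor has nonnegative degree on free curves, which proves (2).
\end{proof}

\begin{Lem}\label{caseA}
For every $c>0$ there is $N$ such that, if $H^n\le c$, then $X$ satisfies condition \textup{(A)} of Theorem~\ref{structure}.
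\end{Lem}

\begin{proof}
Take $\mu\colon W\to X$ and $A$ from Lemma~\ref{bounded}. Let $E_1,\dots,E_s$ be the prime divisors of $W$ lying over $\Xs$. For a Weil divisor $D$ on $X$ we can write $\mu^*D=D'+\sum x_jE_j$ with $D'$ integral. Let $S\subset W$ be the surface cut out by $n-2$ general members of $|A|$. The curves $\Gamma_j=E_j\cap S$ are distinct, integral and contracted by $\mu$. So their intersection matrix is negative definite, and $s\le\rho(S)$ is bounded. The equations
\[
\sum_j x_j\,\Gamma_j\cdot\Gamma_i=-D'\cdot\Gamma_i
\]
show that the denominators of the $x_j$ divide $\det(\Gamma_i\cdot\Gamma_j)$. By Hadamard's inequality, it suffices to bound each $-\Gamma_j^2$.

On $S$, let $A'$ be the projection of $A$ to the negative definite space $H^\perp$. Then $-A'^2\le(A\cdot H)^2/H^2\le b_1$ for a constant $b_1$, by Lemma~\ref{bounded}. The Cauchy--Schwarz inequality and adjunction give
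\[
(A\cdot\Gamma_j)^2=(A'\cdot\Gamma_j)^2\le -b_1\Gamma_j^2,\qquad
-\Gamma_j^2\le2+K_S\cdot\Gamma_j\le2+b_2A\cdot\Gamma_j,
\]
where $b_2$ is a constant such that $b_2A-K_S$ is ample. These inequalities bound $-\Gamma_j^2$.

Thus $N\mu^*D$ is Cartier for a uniform $N$. Passing through a common resolution, we get the same statement on any other resolution. On a resolution which is an isomorphism over $\Xr$, every curve of $X$ has a birational strict transform. Hence $ND\cdot C\in\ZZ$.
\end{proof}

\section{Rational curves of bounded degree}

In this section we find the fibration of case (B). The following example shows that it need not be a $\PP^1$-bundle, and that $N_0$ has to depend on $\epsilon$.

\begin{Ex}\label{example}
Let $n\ge3$ and $k,m\ge2$. For a general form $G$ of degree $km$, let
\[
X=\{zy_0=w^k+G(y_0,\dots,y_{n-1})\}\subset\PP(1^n,m,km-1).
\]
The affine cone is an isolated hypersurface singularity of dimension at least four, hence factorial. So $X$ is $\QQ$-factorial of Picard number one. Its only singular point is the cyclic quotient point $(0:\dots:0:1)$. We have $-K_X=\mO(m+n-1)$, and $\mO(km-1)$ is Cartier. Over a general point of $\{y_0=0\}$, the fibre of the projection to $\PP^{n-1}$ breaks into $k$ curves of $\mO(1)$-degree $1/(km-1)$. Hence $l(X)=(m+n-1)/(km-1)$, which decreases to $1/k$ as $m$ grows.
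\end{Ex}

We recall the theorem of Miyaoka and Mori.

\begin{Thm}[\cite{mm}, {\cite[II.5.8]{ko}}]\label{MM}
Let $Y$ be a normal projective variety and $M$ a nef $\QQ$-Cartier divisor on it. Let $\alpha\to Y_{\mathrm{reg}}$ be a morphism from a smooth projective curve with $K_Y\cdot\alpha<0$. Then every point of its image lies on a rational curve $\gamma$ with
\[
M\cdot\gamma\le2\dim Y\,\frac{M\cdot\alpha}{-K_Y\cdot\alpha}.
\]
\end{Thm}

\begin{notation}\label{free}
Fix a resolution $\widetilde X\to X$ which is an isomorphism over $\Xr$. A \emph{free curve} is a nonconstant free morphism $\PP^1\to\widetilde X$. Every rational curve through a very general point of $X$ lifts to a free curve \cite[II.3.11]{ko}.

For an irreducible component $\mM$ of the smooth scheme of free curves, let $R_\mM\subset\widetilde X\times\widetilde X$ be the closure of $\{(g(0),g(\infty)):g\in\mM\}$. It is irreducible and symmetric, and it contains $g(\PP^1)\times g(\PP^1)$ for all $g\in\mM$. Put
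\[
r(c)=\max\{\dim R_\mM-n:\ \deg\mM\le c\}.
\]
This function is nondecreasing. Theorem~\ref{MM}, applied to a complete intersection curve in $X$, gives a free curve of degree at most $2n$. Hence $1\le r(c)\le n$ for $c\ge2n$.
\end{notation}

A chain of two free curves is a limit of free curves \cite[II.7.6]{ko}. So if $g$ and $g'$ are free and $g(\infty)=g'(0)$, then
\begin{equation}\label{glue}
(g(0),g'(\infty))\in R_\mM\quad\text{for some $\mM$ of degree $\deg g+\deg g'$.}
\end{equation}
The next lemma is a variant of the rationally connected quotient of \cite{ca,kmm}.

\begin{Lem}\label{quotient}
Suppose that $c'\ge c\ge2n$ and $r(c)=r(c+c')=r$. Then there is a diagram of normal projective varieties
\[
\begin{CD}
U @>{\pi}>> X\\
@V{f}VV\\
V
\end{CD}
\]
in which $V$ is finite over the Chow variety of $X$, the morphism $f$ is the normalized universal family, and $\pi$ is birational. All fibres of $f$ have dimension $r$, and $U\to X\times V$ is finite. Moreover:
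\begin{enumerate}
\item the general fibre $F$ is rationally connected and $H^r\cdot F\le c^r$;
\item let $y,y'\in\Xr$ be points over which $\pi$ is an isomorphism. If they are joined by a free curve, or by a chain of two free curves, of total degree at most $c'$, then $f(y)=f(y')$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $\mM$ of degree at most $c$ such that $R=R_\mM$ has dimension $n+r$. Let $\mM'$ have degree at most $c'$, and let $\mC$ be an irreducible component of
\[
\{(g,g')\in\mM\times\mM':g(\infty)=g'(0)\}.
\]
The evaluation maps are smooth, so $\mC$ dominates both factors. Let $R_\mC$ be the closure of the set of points $(g(0),g'(\infty))$ with $(g,g')\in\mC$. It is irreducible. By \eqref{glue}, and because there are only countably many components of free curves, $\dim R_\mC\le n+r$.

The component $\mC$ is preserved by reparametrizations fixing the node. Hence $R_\mC$ contains $g(\PP^1)\times g'(\PP^1)$ for all $(g,g')\in\mC$, and so it contains both $R$ and $R_{\mM'}$. Comparing dimensions, we get
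\begin{equation}\label{absorb}
R_{\mM'}\subset R_\mC=R.
\end{equation}

Write $R_y$ for the fibre of $R$ over $y\in\widetilde X$. With $\mM'=\mM$, equation \eqref{absorb} says that $R_{y'}\subset R_y$ for general $(y,y')\in R$. By symmetry, $R_{y'}=R_y$. So sending $y$ to the image of $R_y$ in $X$ defines a rational map to the Chow variety with general fibre $R_y$, and $R$ is the closure of the corresponding equivalence relation. Since $R$ is irreducible, so is the general fibre. Let $V$ be the normalization of the closure of the image, and let $U$ be the normalization of the graph in $X\times V$.

Property (2) follows from \eqref{glue} and \eqref{absorb}. Two general points of $F$ are joined inside $F$ by a member of $\mM$, so $F$ is rationally connected. If $H^r\cdot F>c^r$, there is an effective $\QQ$-divisor equivalent to $H|_F$ with multiplicity greater than $c$ at a general point. It contains every curve of degree at most $c$ through that point. This is impossible, since such curves sweep out a dense subset of $F$.
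\end{proof}

A subvariety of $U$ is \emph{horizontal} if it dominates $V$, and \emph{vertical} otherwise. Exceptional means exceptional for $\pi$. Since $X$ is $\QQ$-factorial, the exceptional locus has pure codimension one.

\begin{Lem}\label{curves}
In Lemma~\ref{quotient}, suppose that $r<n$ and $c'\ge2\lambda(c^n)$. Then $r=1$. There is at least one horizontal exceptional divisor, and each of them is contracted to a point.
\end{Lem}

\begin{proof}
Put $F_v=\pi(f^{-1}(v))$. We first show that $\pi$ is an isomorphism over $F_v\cap\Xr$ for very general $v$. Suppose that this fails at $z$. By Zariski's main theorem, $\pi^{-1}(z)$ is connected and of positive dimension, and it maps finitely to $V$. So there is an irreducible curve through $v$ all of whose points $v'$ satisfy $z\in F_{v'}$. As $v$ is very general, this curve contains a second very general point $v'$ of $V$.

Choose very general points $y\in F_v$ and $y'\in F_{v'}$. By Lemma~\ref{bounded}(2), each is joined to $z$ by a rational curve of degree at most $\lambda(c^n)$. These curves are free, and they meet on $\widetilde X$ because $z\in\Xr$. This contradicts Lemma~\ref{quotient}(2).

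Now let $\Lambda$ be a general very ample divisor on $V$ with $v\notin\Lambda$. The divisor $\pi(f^{-1}\Lambda)$ is ample, so its intersection with $F_v$ is nonempty and has dimension at least $r-1$. Each point of this intersection has at least two preimages in $U$, and so lies in the finite set $\Xs$. Hence $r=1$, and a very general fibre meets the exceptional locus, but only over $\Xs$. The remaining assertions follow.
\end{proof}

Fix $0<\eta<1$, and put $\kappa_0=\frac12\min\{\epsilon,\eta\}$. For $c\ge2n$, define
\begin{equation}\label{cprime}
c'=\max\bigl\{c,\ 2\lambda(c^n),\ \lambda\bigl(2n(2c/\kappa_0+c^2)\bigr)\bigr\}.
\end{equation}

\begin{Prop}\label{cone}
Let $c\geq 2n$ and let $c'$ be as in \eqref{cprime}. If $r(c)=r(c+c')<n$, then the diagram of Lemma~\ref{quotient} satisfies condition \textup{(B)} of Theorem~\ref{structure}.
\end{Prop}

\begin{proof}
By Lemma~\ref{curves}, the general fibre $F$ is $\PP^1$. Put $\tau=H\cdot F\le c$.

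Embed $X$ by a multiple of $H$. The Chow embedding gives an ample line bundle on $V$. For general hyperplanes $h_1,h_2$, the Chow form gives a section of it with divisor $f_*(h_1\cdot h_2)$. Thus $L=f_*(H^2)$ is an ample $\QQ$-Cartier class. If $\gamma\to V$ is a curve through a general point, and $S_\gamma$ is the surface $U\times_V\gamma$, then
\begin{equation}\label{chow}
L\cdot\gamma=H^2\cdot S_\gamma .
\end{equation}
Here $S_\gamma$ is irreducible, because an equidimensional morphism to a normal variety is universally open.

\step{Step 1. A ruled surface.}
Choose an open set $X^\circ\subset\Xr$, with complement of codimension at least two, over which $\pi$ is an isomorphism. We identify it with its preimage in $U$. Since $f$ is equidimensional, we may assume that $f(X^\circ)\subset V_{\mathrm{reg}}$. By generic smoothness, we may also assume that near each point of $X^\circ$ the map $f$ has the form
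\[
(u,w,z_1,\dots,z_{n-2})\mapsto(w^\mu,z_1,\dots,z_{n-2})
\]
in analytic coordinates, for some $\mu\geq1$.

Let $\alpha\subset X^\circ$ be a very general complete intersection curve of very ample divisors on $X$. Define $\kappa\in\QQ$ by
\[
-f^*K_V\cdot\alpha=\kappa\,H\cdot\alpha .
\]
Let $S$ be the minimal resolution of the normalization of $S_\alpha$. It has a morphism $e\colon S\to X$ and a $\PP^1$-fibration $g\colon S\to\alpha$, whose general fibre we also call $F$. The inclusion $\alpha\subset U$ gives a section $\sigma$ of $g$, with $H\cdot\sigma=H\cdot\alpha$.

At a point where $\mu>1$, the curve $\alpha$ is transversal to $\{w=0\}$. With $t=w|_\alpha$ as a parameter, $S_\alpha$ is locally $\{w^\mu=t^\mu\}$ in the coordinates $(u,w,t)$, and $\sigma$ lies on the smooth sheet $w=t$. So, at every point of $\sigma$, the map $e$ is an immersion on the fibre of $g$. Moreover, the normal bundle of $\sigma$ is the restriction to $\alpha$ of the kernel of $df$. The induced map $\det(T_X/\ker df)\to f^*\det T_V$ is generically nonzero on $\alpha$. Taking degrees, we get
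\begin{equation}\label{selfint}
\sigma^2\ge(1-\kappa)\,H\cdot\alpha .
\end{equation}

\step{Step 2. We have $\kappa<\kappa_0$.}
Since $(H-\tau\sigma)\cdot F=0$, the Hodge index theorem gives $(H-\tau\sigma)^2\le0$. With \eqref{chow} and \eqref{selfint}, this yields
\[
L\cdot\alpha=H^2\cdot S\le2\tau H\cdot\alpha-\tau^2\sigma^2\le(2\tau+\tau^2\kappa)\,H\cdot\alpha .
\]
Suppose that $\kappa\ge\kappa_0$. By Theorem~\ref{MM}, a very general point of $V$ lies on a rational curve $\gamma$ with $L\cdot\gamma\le2n(2c/\kappa_0+c^2)$. The surface $Z=\pi(S_\gamma)$ is birational to $S_\gamma$, hence rational, and $H^2\cdot Z=L\cdot\gamma$. By Lemma~\ref{bounded}(2), two very general points of $Z$ are joined by a rational curve of degree at most $c'$. This curve is free, and the two points lie in different fibres of $f$. This contradicts Lemma~\ref{quotient}(2).

\step{Step 3. The horizontal exceptional divisor.}
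By Steps 1 and 2, $\sigma^2>0$. Contract all components of fibres of $g$ which do not meet $\sigma$. The result is a $\PP^1$-bundle $S_0\to\alpha$, and the contraction is an isomorphism near $\sigma$. An integral curve on $S_0$ which is disjoint from $\sigma$ has negative self-intersection, by the Hodge index theorem. There is at most one such curve, and it is a section \cite[V.2.20, V.2.21]{ha}.

The preimage in $S$ of the exceptional locus of $\pi$ is disjoint from $\sigma$. Together with Lemma~\ref{curves}, this shows that there is exactly one horizontal exceptional divisor $E$, and that it has degree one over $V$. Let $a\ge0$ be its log discrepancy. Near a general fibre we have $K_U=\pi^*K_X+(a-1)E$, so
\[
\tau=1+a\ge1 .
\]

Let $\sigma_1\subset S$ be the section given by $E$. Its image in $S_0$ is numerically equivalent to $\sigma-(\sigma^2)F$. Pulling back, we get
\begin{equation}\label{relation}
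\sigma\equiv\sigma_1+(\sigma^2)F+\Sigma,
\end{equation}
where $\Sigma$ is effective and supported on the curves contracted by $S\to S_0$. Since $\pi(E)$ is a point, $H\cdot\sigma_1=0$. Hence
\[
H\cdot\alpha=\tau\sigma^2+H\cdot\Sigma .
\]
By \eqref{selfint}, we obtain $\tau(1-\kappa)\le1$. As $\kappa<\kappa_0<\frac12$, this gives $a\le2\kappa_0\le\eta$, and in particular $\tau<2$. Using $\tau\ge1$, we also obtain
\begin{equation}\label{small}
H\cdot\Sigma\le\kappa\,H\cdot\alpha<\frac\epsilon2\,H\cdot\alpha .
\end{equation}

\step{Step 4. There are no vertical exceptional divisors.}
Let $\Lambda\sim_\QQ bL$ be a general very ample divisor on $V$, and put $D=\pi_*f^*\Lambda\equiv dH$. Since $f^*\Lambda$ is $\pi$-ample, the negativity lemma gives
\begin{equation}\label{pullback}
\pi^*D=f^*\Lambda+d\tau E+\Phi,
\end{equation}
where $\Phi$ is effective and its support is the union of all vertical exceptional divisors. The coefficient of $E$ is found by intersecting with $F$. We have to show that $\Phi=0$.

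\begin{cl}\label{mixed}
No prime divisor of $V$ has both an exceptional and a non-exceptional divisor in its preimage.
\end{cl}

\begin{proof}
Suppose that there is such a prime divisor. Let $G$ be an exceptional divisor over it, and let $D_0\equiv d_0H$ be the image in $X$ of a non-exceptional one. The curve $\alpha$ meets $D_0$ in $d_0H\cdot\alpha$ distinct points. Let $p$ be one of them. Write $S_p=g^*p$, let $\Sigma_p$ be the part of $\Sigma$ supported on $S_p$, and let $\Gamma_0$ be the component of $S_p$ meeting $\sigma$. It has multiplicity one in $S_p$, and by Step 1 it is not contracted by $e$.

The other components of $S_p$ have a negative definite intersection matrix. So there is a unique $\QQ$-divisor $\Psi$ supported on them such that
\[
\Psi\cdot\Gamma=(H-\tau\sigma_1)\cdot\Gamma\qquad\text{for all components }\Gamma\ne\Gamma_0 .
\]
For these $\Gamma$, relation \eqref{relation} gives $\Sigma_p\cdot\Gamma=-\sigma_1\cdot\Gamma$, so $(\Psi-\tau\Sigma_p)\cdot\Gamma=H\cdot\Gamma\ge0$. By the negativity lemma,
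\begin{equation}\label{compare}
\Psi\le\tau\Sigma_p .
\end{equation}

The horizontal parts of $e^*D$ and $e^*D_0$ are $d\tau\sigma_1$ and $d_0\tau\sigma_1$. By the uniqueness of $\Psi$, their parts supported on $S_p$ are
\[
d\Psi+xS_p\qquad\text{and}\qquad d_0\Psi+x_0S_p,
\]
where $x$ and $x_0$ are their coefficients along $\Gamma_0$.

Choose a component $\Gamma_1$ of $S_p$ which maps onto a curve in $G$. It exists because $S_p$ surjects onto $f^{-1}(f(p))$. It is not contracted by $e$, because $\pi$ is finite on the fibres of $f$. Let $\psi$ be its coefficient in $\Psi$. Since $\Lambda$ is general, $p\notin D$ and so $x=0$. On the other hand, $G\subset\Supp\pi^*D$. Hence $\psi>0$.

The curves $e(\Gamma_0)$ and $e(\Gamma_1)$ meet $\Xr$, where $D_0$ is Cartier. So $e^*D_0$ has integral coefficients along $\Gamma_0$ and $\Gamma_1$. It follows that $d_0\psi$ is an integer, and therefore $\psi\ge1/d_0$. By \eqref{compare},
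\[
H\cdot\Sigma_p\ge\frac{\psi}{\tau}\,H\cdot\Gamma_1\ge\frac{\epsilon}{2d_0}.
\]
Summing over the $d_0H\cdot\alpha$ points $p$ contradicts \eqref{small}.
\end{proof}

By Claim~\ref{mixed}, the curve $f(\alpha)$ does not meet $f(\Supp\Phi)$. So \eqref{pullback} pulls back to $dH\equiv g^*(\Lambda|_\alpha)+d\tau\sigma_1$ on $S$. Intersecting with $H$ and using \eqref{chow}, we get $d\,L\cdot\alpha=\tau\,\Lambda\cdot\alpha$. That is, $d=b\tau$.

Now intersect \eqref{pullback} with $H\cdot(f^*\Lambda)^{n-2}$. The term with $E$ vanishes, and we obtain
\[
d\,L\cdot\Lambda^{n-2}=\tau\Lambda^{n-1}+H\cdot(f^*\Lambda)^{n-2}\cdot\Phi .
\]
The left side equals $\tau\Lambda^{n-1}$, so the last term is zero. Every component of $\Phi$ contributes positively to that term, since it maps onto a divisor of $V$ and $H$ is $f$-ample. Hence $\Phi=0$.

\step{Step 5. Conclusion.}
The exceptional locus of $\pi$ is now $E$. Since $\pi(E)$ is a point, the birational morphism $E\to V$ is finite, hence an isomorphism. By \eqref{pullback}, $E$ is $\QQ$-Cartier and $-E$ is $\pi$-ample. So $U$ is $\QQ$-factorial of Picard number two. The pair $(U,(1-a)E)$ is lc, $a<1$, and $U\setminus E$ is smooth near $E$. Therefore $U$ is klt near $E$.

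By Lemma~\ref{index} below, $N_0E$ is Cartier. Identify $E$ with $V$ and put
\[
A_U=N_0E-f^*(N_0E|_E).
\]
This Cartier divisor class is trivial on $E$ and has degree $N_0$ on $F$. Over $X$, the class $A_U-E-K_U$ is numerically equivalent to the nef class $-aE$. So $R^1\pi_*\mO_U(A_U-E)=0$ by Kawamata--Viehweg vanishing, and a nowhere vanishing section of $A_U|_E$ extends to a neighbourhood of $E$. Hence $A_U$ is the pull-back of a Cartier divisor $A$ on $X$. It is ample because $A\cdot F>0$ and $\rho(X)=1$.
\end{proof}

It remains to prove the lemma used in Step 5.

\begin{Lem}\label{index}
In Step 5 of the proof of Proposition~\ref{cone}, the divisor $N_0E$ is Cartier.
\end{Lem}

\begin{proof}
Put $q=\lfloor2/\epsilon\rfloor$, so that $N_0=(q!)^3$. Every cycle parametrized by $V$ has degree $\tau<2$, so the sum of its multiplicities is at most $q$.

First, $q!\,T$ is Cartier for every Weil divisor $T$ on $V$. Indeed, let $v\in V$, and let $z$ be a general point of a component $\Gamma$ of $f^{-1}(v)$. Then $\pi$ is an isomorphism near $z$, and $U$ is smooth there. A smooth analytic hypersurface germ through $z$, transversal to $\Gamma$, is finite and surjective over the germ $(V,v)$. Its degree $\mu$ is the multiplicity of $\pi(\Gamma)$ in the cycle $v$, so $\mu\le q$. The pull-back of $T$ to this smooth germ is principal. Taking the norm shows that $\mu T$ is Cartier at $v$.

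Second, $(q!)^2E$ is Cartier at the points of codimension one in $E$. Let $T\subset V$ be a prime divisor. Since $\rho(U)=2$, all curves in fibres of $f$ are numerically proportional to $F$. So each component of $f^{-1}(T)$ has degree zero on all these curves. As the fibres are connected, $f^{-1}(T)$ is irreducible.

Pass to the strict henselization of $V$ at the generic point of $T$. We get a normal surface with generic fibre $\PP^1$ and special fibre $\mu(\Gamma_1+\dots+\Gamma_s)$, where the $\Gamma_i$ are Galois conjugate. With $k=\mu s$, we have $E\cdot\Gamma_i=1/k$ and $H\cdot\Gamma_i=\tau/k\ge\epsilon$. Thus $\mu\le k\le q$. Since the base is henselian, transversal curves at general points of the $\Gamma_i$ give a Cartier divisor $B$ with $B\cdot\Gamma_i=1$ for all $i$. The divisor $kE-B$ has degree zero on the generic fibre, so it is linearly equivalent to an integral divisor supported on the special fibre. It also has degree zero on each $\Gamma_i$. By Zariski's lemma, $kE-B\sim j\sum\Gamma_i$ for an integer $j$. Hence $\mu kE\sim\mu B$ is Cartier.

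Put $G=N_0E$. By the two statements just proved, $G$ is Cartier outside a subset of codimension at least two in $E$, and its restriction to the rest of $E$ extends to a line bundle on $E$. Since $U$ is klt near $E$, the sheaves $\mO_U(G)$ and $\mO_U(G-E)$ are Cohen--Macaulay there \cite[Corollary 5.25]{km}. Their quotient is then a maximal Cohen--Macaulay sheaf on the normal variety $E$. It is therefore reflexive, and equal to that line bundle.

Near a given point of $E$, lift a generator of this line bundle to a section of $\mO_U(G)$. Its divisor $G'\sim G$ is effective and meets $E$ only in codimension at least two in $E$. Since $G'$ is $\QQ$-Cartier, it does not meet $E$ near that point. So $G$ is Cartier there.
\end{proof}

\section{Proofs of the main results and some remarks}

\begin{proof}[Proof of Theorem~\ref{structure}]
Put $c_0=2n$ and $c_{j+1}=c_j+c_j'$, with $c_j'$ defined by \eqref{cprime}. These numbers depend only on $n$, $\epsilon$ and $\eta$. The integers $r(c_0)\le\dots\le r(c_n)$ lie between $1$ and $n$, so $r(c_j)=r(c_{j+1})$ for some $j<n$. If this common value is $n$, then $H^n\le c_n^n$ by Lemma~\ref{quotient}(1), and Lemma~\ref{caseA} gives (A). Otherwise Proposition~\ref{cone} gives (B).
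\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the lengths $l_i=l(X_i,\Delta_i)$ increase strictly, and put $\epsilon=\min\{l_1,1\}$. Each $X_i$ is a log canonical Fano variety with $\epsilon\le l(X_i)\le2n$. Since the Picard number is one, a single curve $C_i$ computes both $l(X_i)$ and $l_i$. Let $J$ be the set of finite sums of elements of $I$, including $0$. It satisfies the DCC.

Fix $\eta$. If $X_i$ satisfies (A) with $N=N(n,\epsilon,\eta)$, then
\[
Nl_i=-NK_{X_i}\cdot C_i-N\Delta_i\cdot C_i\in\{k-s:\ k\in\{1,\dots,2nN\},\ s\in J\}.
\]
This set satisfies the ACC, so (A) holds for only finitely many $i$. Since $\eta$ is arbitrary, after discarding finitely many terms we may assume that every $X_i$ satisfies (B), with log discrepancies $a_i\to0$. Note that $N_0$ does not depend on $\eta$.

Let $b_i$ be the log discrepancy of $E_i$ with respect to $(X_i,\Delta_i)$, so that $0\le b_i\le a_i$. Let $s_i\in J$ be the intersection number of the strict transform of $\Delta_i$ with the general fibre $F_i$. Adjunction on $F_i$ gives $-(K_{X_i}+\Delta_i)\cdot F_i=1-s_i+b_i$. The integer $k_i=A_i\cdot C_i$ lies between $1$ and $A_i\cdot F_i=N_0$, and
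\begin{equation}\label{formula}
l_i=\frac{k_i}{N_0}\,(1-s_i+b_i).
\end{equation}
Passing to a subsequence, we may assume that $k_i=k$ is constant and that the bounded sequence $s_i$ is nondecreasing, with limit $s$. Then $l_i$ converges to $k(1-s)/N_0$, and every $l_i$ is at least this limit. This is impossible for a strictly increasing sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that distinct lengths $l(X_i)$ converge to a positive number. For fixed $\epsilon$ and $\eta$, case (A) allows only finitely many lengths. So \eqref{formula} holds for large $i$, with $s_i=0$ and $b_i\to0$. The limit is therefore $k/N_0$ for some $1\le k\le N_0$.

For the second assertion we may assume that $\eta<1$. If $l(X)>1+\eta$, then (B) fails. By (A), all log discrepancies of $X$ lie in $\frac1N\ZZ$. If $X$ is klt, it is therefore $\frac1N$-lc, and $\frac1N$-lc Fano varieties of dimension $n$ form a bounded family \cite[Theorem 1.1]{bi21}.
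\end{proof}

\begin{Rem}
The bound $1$ in Corollary~\ref{cor} is sharp, by the cones $\PP(1^n,m)$. Example~\ref{example} shows that every $1/k$ is an accumulation point when $n\ge3$.
\end{Rem}

\begin{Rem}
Two ingredients of Step 3 in the proof of Proposition~\ref{cone} have well-known relatives. Relation \eqref{relation} is the surface computation behind the divisor relations of Lee and Pandharipande on spaces of stable maps \cite{lp}. The appearance of $E$ with coefficient close to one is analogous to the result of Araujo and Druel that general log leaves of algebraically integrable Fano foliations are not klt \cite{ad}.
\end{Rem}

\begin{Rem}\label{nonisolated}
Theorem~\ref{structure} and Corollary~\ref{cor} fail for non-isolated singularities: the threefolds $\PP(1,1,m,m)$ have length $2+2/m$. In this example the curves of bounded degree through a general point sweep out a plane, and all these planes contain the singular line. A proof of Conjecture~\ref{conj} in general would have to treat such fibrations of higher relative dimension. It would also need a substitute for the integrality used in Lemma~\ref{volume} and Claim~\ref{mixed}.
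\end{Rem}

\end{document}
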